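\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Why no state of a free closed string escapes the limit on Lorentz contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aurilia and Spallucci postulated a length contraction law with a minimal length. Susskind had earlier found that the mean longitudinal size of a string in its ground state stops contracting. We prove an operator inequality that holds in every state of a free bosonic, type II or heterotic closed string. If the time resolution $\Delta t$ resolves the two lowest harmonics, the longitudinal size obeys $\Delta z\ge\kappa\alpha'/\Delta t$, where $\kappa>0$ is an absolute constant. Thus no squeezing or entanglement of the oscillators can restore unlimited contraction. We obtain i) a precise form of Yoneya's space-time uncertainty relation for a free string, ii) a minimal length, with the Aurilia--Spallucci law as a lower bound on every measured value, and iii) an exact law for mass eigenstates, with a sharp limiting constant. For the heterotic string one may take $\kappa=1/4$. In the other cases the relevant commutator vanishes, and our proof, which gives no numerical value of $\kappa$, adapts the recent proof that Thompson's group $F$ is nonamenable.
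\end{abstract}

\section{Introduction and background}

Special relativity assigns the length $l_0/\gamma$ to a moving rod of rest length $l_0$, and it puts no upper limit on $\gamma=(1-\beta^2)^{-1/2}$. Quantum gravity, on the other hand, is widely expected to have a shortest length \cite{Garay}. One may reconcile the two by deforming the Lorentz transformations \cite{AC}, or by reading the shortest length as a property of the spectrum of an observable \cite{RS}. Aurilia and Spallucci \cite{AS} proposed to change the contraction law itself. For a moving body their law is
\begin{equation}
\tilde l=\frac{l_0}{\gamma}+\frac{l_*^2\,\gamma}{4l_0},
\label{AS}
\end{equation}
which reaches its minimum $l_*\sim\sqrt{\alpha'}$ at the critical boost $\gamma_*=2l_0/l_*$. Equation (\ref{AS}) is a postulate, modelled on the generalized uncertainty principle.

The closest result within string theory is Susskind's \cite{Susskind}. He showed that in the ground state the root-mean-square longitudinal size, seen with time resolution $\Delta t$, is of order $\alpha'/\Delta t$ however large the boost. Lowe \cite{Lowe} and Dodelson and Silverstein \cite{DS1,DS2} looked for this spreading in scattering amplitudes. The latter also noted that its distribution is not Gaussian, and left its higher moments open. The estimate has the form of Yoneya's relation $\Delta t\,\Delta z\gtrsim\alpha'$, which was proposed as a qualitative principle \cite{Yoneya} and has been realized in a two-dimensional toy model of string field theory \cite{CHLS}.

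These calculations concern particular states, processes or models, whereas a true limit on length must hold in all states. The distinction matters because the spreading is zero-point noise, and zero-point noise can usually be reduced by squeezing. The known state-independent bounds on the world-sheet stress tensor \cite{FH} concern positive averages of the energy density. What is needed here is a bound on the square of the momentum density.

Can a suitably prepared string be Lorentz contracted after all?

To make the question precise we recall the observable used in \cite{Susskind,DS1}. We set $\hbar$ and the speed of light to one, write $x^\pm=(t\pm z)/\sqrt2$, and consider a free critical closed string in light-cone gauge \cite{GSW}. We fix $p^+$ and $p_\perp$. They commute with the size, so our bounds extend to wave packets and mixtures. We assume that one transverse coordinate $X^1$ is flat and non-compact. The rest of the transverse theory may be any unitary conformal field theory with discrete spectrum at fixed $p_\perp$.

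The transverse Virasoro generators $L_n,\tilde L_n$ have central charges $(c,\tilde c)=(24,24)$, $(12,12)$ or $(24,12)$ for the bosonic, type II or heterotic string. With $H=L_0-c/24$ and $\tilde H=\tilde L_0-\tilde c/24$,
\begin{equation}
[L_n,L_{-n}]=2nH+\frac{c}{12}n^3,
\label{vir}
\end{equation}
and likewise for $\tilde L_n$. On physical states $H=\tilde H=\alpha'(M^2+p_\perp^2)/4$. The constraints give the longitudinal coordinate, relative to its average over $\sigma$, as
\[
X^-(x^+,\sigma)-\bar X^-(x^+)=\frac{i}{p^+}\sum_{n\ne0}\frac{e^{-inx^+/\alpha'p^+}}{n}
\left(L_ne^{in\sigma}+\tilde L_ne^{-in\sigma}\right).
\]

We average this over an exposure profile $f(x^+)$, which may be pictured as a light pulse running against the string. Here $f$ is any probability density with variance $\epsilon^2$. To keep all sums finite we assume that $\hat f(k)=\int f(x)e^{-ikx}dx$ is $O(k^{-2})$. Writing $f_n=\hat f(n/\alpha'p^+)$, the averaged coordinate is
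\[
Z(\sigma)=\frac{i}{p^+}\sum_{n\neq0}\frac{e^{in\sigma}}{n}K_n,\qquad
K_n=f_nL_n-f_{-n}\tilde L_{-n}=K_{-n}^\dagger .
\]
The duration of the pulse and the size of the string along $z$ are
\begin{equation}
\Delta t=\sqrt2\,\epsilon,\qquad
\Delta z^2=\frac12\int_0^{2\pi}\frac{d\sigma}{2\pi}\,Z(\sigma)^2 .
\label{size}
\end{equation}
Thus $\Delta t$ is a number and $\Delta z$ is an operator. In a normalized physical state $\psi$,
\begin{equation}
\Delta t^2\langle\Delta z^2\rangle=\alpha'^2\,\frac{Q}{N^2},\qquad
Q=\sum_{n\ne0}\frac{\|K_n\psi\|^2}{n^2},\qquad
N=\frac{\alpha'p^+}{\epsilon}=\frac{\alpha'(E+p_z)}{\Delta t}.
\label{Q}
\end{equation}
The operator $\Delta z^2$ is defined by closing this form, starting from finite superpositions of mass eigenstates. It therefore suffices to prove lower bounds on such vectors. The number $N$ counts the resolved harmonics: the inequality $\cos u\ge1-u^2/2$ gives
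\begin{equation}
|f_n|\ge1-\frac{n^2}{2N^2}\ge\frac12\qquad\text{for }|n|\le N .
\label{window}
\end{equation}

\section{Critical boost and minimal length in every state}

If string and apparatus are boosted together, $N$ and $Q$ stay fixed and $\Delta z\propto1/p^+$, as for any body. If only the string is boosted, $N$ grows like $p^+$, and contraction stops only if $Q$ grows like $N^2$. Two natural ways of proving such growth fail.

\begin{itemize}
\item \emph{There is no classical bound.} A circular loop pulsating in a transverse plane has $\Delta z=0$ at all times.

\item \emph{The commutator vanishes.} On physical states, (\ref{vir}) gives
\begin{equation}
[K_n,K_{-n}]=|f_n|^2\,\frac{c-\tilde c}{12}\,n^3,
\label{comm}
\end{equation}
which is zero for the bosonic and type II strings. In fact any single harmonic can be squeezed, so that $\|K_n\psi\|^2$ drops from its ground-state order $n^3$ to order $n^2$ (Section \ref{one}). If this could be done for all harmonics at once, $Q$ would be of order $N$, and the string would go on contracting like $\gamma^{-1/2}$.
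\end{itemize}

Our main result is that it cannot be done.

\begin{theorem}\label{main}
There is an absolute constant $\kappa\in(0,1/4]$ such that, for each of the above string theories and each profile with $N\ge2$,
\begin{equation}
\Delta z\ \ge\ \frac{\kappa\alpha'}{\Delta t}
\label{bound}
\end{equation}
as an operator on the physical Hilbert space. Equivalently, $Q\ge\kappa^2N^2$ in every physical state.
\end{theorem}

Since (\ref{bound}) bounds the spectrum, a smaller value of $\Delta z$ has probability zero in every state. Before giving the proof we work out its consequences and two explicit cases.

\begin{itemize}
\item \emph{Minimal length.} A pulse locates an object only to within its own thickness. We therefore define the measured length as $\tilde l=\Delta t+\Delta z$, and put $l_*=2\sqrt{\kappa\alpha'}$. For $N\ge2$, Theorem \ref{main} gives
\begin{equation}
\tilde l\ \ge\ \Delta t+\frac{l_*^2}{4\Delta t}\ \ge\ l_* .
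\label{min}
\end{equation}
If instead $N<2$, and $E+p_z\ge2/\sqrt{\alpha'}$, then $\Delta t>\sqrt{\alpha'}\ge l_*$. Hence $\tilde l\ge l_*$ for every pulse and every state with $E+p_z\ge2/\sqrt{\alpha'}$.

\item \emph{Critical boost.} To test whether a string of rest length $l_0$ has shrunk to $l_0/\gamma$, use a pulse with $\Delta t=l_0/\gamma$. Whenever $N\ge2$, (\ref{min}) becomes
\begin{equation}
\tilde l\ \ge\ \frac{l_0}{\gamma}+\frac{l_*^2\,\gamma}{4l_0}.
\label{law}
\end{equation}
The right side is the law (\ref{AS}), with its turning point at $\gamma_*=2l_0/l_*$.

\item \emph{The heterotic string.} Here (\ref{comm}) does not vanish, and it gives $\|K_n\psi\|^2+\|K_{-n}\psi\|^2\ge|f_n|^2n^3$ for $n\ge1$. By (\ref{window}), $Q\ge\frac14\sum_{1\le n\le N}n\ge N^2/16$. So (\ref{bound}) holds for this string with $\kappa=1/4$.

\item \emph{Mass eigenstates.} Let $\psi$ have mass $M$ and $p_\perp=0$. Then $L_n\psi$ and $\tilde L_{-n}\psi$ have different eigenvalues of $H$ and are orthogonal. Using (\ref{vir}), we get the exact law
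\begin{equation}
Q=\sum_{n\ge1}|f_n|^2\left[\frac{c+\tilde c}{12}\,n+\frac{\alpha'M^2}{n}
+\frac{2}{n^2}\left(\|L_n\psi\|^2+\|\tilde L_n\psi\|^2\right)\right].
\label{exact}
\end{equation}
The first term is the one found in \cite{Susskind}. Let $N\to\infty$ with $\psi$ and the shape of $f$ fixed. The second term contributes $O(\log N)$. The third contributes $O(1)$, since it vanishes for large $n$. The first is a Riemann sum, so
\begin{equation}
\lim_{N\to\infty}\Delta t^2\langle\Delta z^2\rangle
=\frac{c+\tilde c}{12}\,\alpha'^2\epsilon^2\!\int_0^\infty\! k|\hat f(k)|^2dk
\ \ge\ \frac{c+\tilde c}{27}\,\alpha'^2 .
\label{sharp}
\end{equation}

To prove the last inequality, translate and rescale $f$ to have mean $0$ and variance $1/6$. These are the moments of $f_*=\frac8{3\pi}(1-x^2)_+^{3/2}$, a profile known from the fractional thin film equation \cite{SV}. Let $|\partial|$ be the Fourier multiplier $|k|$, and put $\mathcal E(f,g)=\pi\int f\,|\partial|g$, so that $\mathcal E(f,f)=\int_0^\infty k|\hat f|^2dk$. The decaying harmonic extension of $(1-x^2)_+^{3/2}$ to the upper half plane is $\operatorname{Re}\,i[(\zeta^2-1)^{3/2}-\zeta^3+\frac32\zeta]$. Its normal derivative gives
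\[
\pi|\partial|f_*=8\left[\tfrac12-x^2+|x|\sqrt{(x^2-1)_+}\right].
\]
Hence $\mathcal E(f,f_*)\ge8/3=\mathcal E(f_*,f_*)$. By the Cauchy--Schwarz inequality $\mathcal E(f,f)\ge8/3$. This proves (\ref{sharp}), with equality for $f_*$.
\end{itemize}

Equation (\ref{sharp}) has two further consequences:
\begin{enumerate}
\item the bound (\ref{bound}) is optimal up to the value of $\kappa$;
\item with a fixed pulse the size of a mass eigenstate tends to a finite limit, so the linear growth in (\ref{law}) comes from shortening the pulse and not from the boost alone.
\end{enumerate}

We now prove Theorem \ref{main}. The operators $K_n$ act on the left-moving fields as reparametrizations. We show that a sequence of ever shorter strings would be almost invariant under local reparametrizations, and then that such almost invariance is impossible.

\subsection{One harmonic at a time}\label{one}

\begin{lemma}\label{hardy}
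For $n\ge2$ and every normalized physical state,
$\|K_n\psi\|^2+\|K_{-n}\psi\|^2\ge\frac12n^2|f_n|^2$. In particular $Q\ge1/8$ when $N\ge2$.
\end{lemma}

\begin{proof}
The heterotic case follows from (\ref{comm}), so let $c=\tilde c$. Put $a=L_n/n$ and $\tilde a=\tilde L_n/n$. Then $[a,a^\dagger]=2\xi$, where $\xi=H/n+cn/24$. The operator $a$ lowers $\xi$ by one, and $L_0\ge0$ gives $\xi\ge3/4$. The Casimir operator $(\xi-\frac12)^2-a^\dagger a$ is non-negative on lowest-weight vectors, hence everywhere. The same statements hold for $\tilde a$.

Split $\psi=\sum\psi_\xi$ into eigenvectors of $\xi$. By level matching, the left and right eigenvalues agree. We have
\[
\frac{\|K_n\psi\|^2+\|K_{-n}\psi\|^2}{n^2}\ge|f_n|^2
\Big(\langle\{a,a^\dagger\}+\{\tilde a,\tilde a^\dagger\}\rangle-4|\langle a\tilde a\rangle|\Big).
\]
With $t_\xi=(\xi+\frac12)/(\xi+1)$,
\[
2|\langle\psi_\xi,a\tilde a\psi_{\xi+1}\rangle|\le t_\xi\|a^\dagger\psi_\xi\|^2+t_\xi^{-1}\|\tilde a\psi_{\xi+1}\|^2 .
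\]
Add the same inequality with $a$ and $\tilde a$ exchanged, and sum over $\xi$. The large bracket is then at least
\[
\sum_\xi\left(\frac{\|a^\dagger\psi_\xi\|^2}{2\xi+2}-\frac{\|a\psi_\xi\|^2}{2\xi-1}\right)+(a\to\tilde a).
\]
Since $aa^\dagger=a^\dagger a+2\xi$ and $a^\dagger a\le(\xi-\frac12)^2$, each summand is at least $\|\psi_\xi\|^2$ times
\[
\frac{(\xi+\frac12)^2}{2\xi+2}-\frac{(\xi-\frac12)^2}{2\xi-1}=\frac14+\frac1{8(\xi+1)} .
\]
This proves the first claim. The second follows from the case $n=2$ and (\ref{window}).
\end{proof}

For $c=\tilde c$ the constant $\frac12$ cannot be improved. Give amplitudes $\phi_m$ to the normalized vectors $(a^\dagger\tilde a^\dagger)^m\psi_0$, where $\psi_0$ is a ground state of weight $\xi_0$. After absorbing the phase of $f_n$, the left side of the lemma becomes $2n^2|f_n|^2\sum_m(m+1)(m+2\xi_0)|\phi_{m+1}-\phi_m|^2$. The bound is approached when $\sqrt m\,\phi_m$ is a slowly varying function of $\log m$. The theorem must therefore come from a conflict between different harmonics.

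\subsection{From a short string to an almost invariant measure}

For a real smooth function $h=\sum\hat h_ne^{in\theta}$ on the circle, put
\begin{equation}
\|h\|^2=\sum_{n}|n||\hat h_n|^2=\frac1{4\pi^2}\iint\frac{(h(x)-h(y))^2}{(x-y)^2}\,dx\,dy .
\label{norm}
\end{equation}
The second form holds in any stereographic coordinate $x=2\Lambda\tan(\theta/2)$, which identifies the circle with $\R\cup\{\infty\}$. Let $\mu$ be the law of the centred Gaussian random distribution $Y$ with $\E_\mu Y(h)^2=\|h\|^2$. Almost surely $Y$ lies in the Sobolev space $H^{-2}$, because $\sum_{n\ge1}n^{-3}<\infty$.

All diffeomorphisms below are smooth, orientation-preserving diffeomorphisms of the circle. They act by $(g^*Y)(h)=Y(h\circ g^{-1})$, so that $s^*g^*=(gs)^*$. If $Y$ has law $\nu$, we write $g^*\nu$ for the law of $g^*Y$. By (\ref{norm}), $\mu$ is invariant under increasing affine maps of $x$. We write $\exp v$ for the time-one flow of a vector field $v$, and $\|\nu-\nu'\|=\sup_{|F|\le1}|\E_\nu F-\E_{\nu'}F|$.

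Let $\mathcal F$ be the Fock space of the left-moving oscillators $\alpha_n$ of $X^1$, with Virasoro generators $L^{\mathcal F}_n$. For a real trigonometric polynomial $v=\sum v_ne^{in\theta}$, put $T(v)=\sum v_nL_n^{\mathcal F}$, and let $W(h)=\exp(i\sum\hat h_n\alpha_n)$. We use two standard facts \cite{Segal,GW}. Hermitian finite linear combinations of Virasoro generators are essentially self-adjoint on finite-energy vectors. The relation $[L_m^{\mathcal F},\alpha_n]=-n\alpha_{m+n}$ exponentiates to
\begin{equation}
e^{iT(v)}W(h)e^{-iT(v)}=W(h\circ g^{-1}),\qquad g=\exp v .
\label{cov}
\end{equation}

\begin{lemma}\label{double}
Each density matrix $\rho$ on $\mathcal F$ determines a probability measure $\nu_\rho$, absolutely continuous with respect to $\mu$, such that for all such $v$
\[
\|(\exp v)^*\nu_\rho-\nu_\rho\|\le2\,\big\|e^{-iT(v)}\rho\,e^{iT(v)}-\rho\big\|_1 .
\]
\end{lemma}

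\begin{proof}
On $\mathcal F\otimes\overline{\mathcal F}$ the operators $V(h)=W(h)\otimes\overline{W(h)}$ satisfy $V(h)V(h')=V(h+h')$, because the Weyl phases cancel. In the doubled vacuum $\Omega$ we have $\langle\Omega,V(h)\Omega\rangle=e^{-\|h\|^2/2}$. Viewed as Hilbert--Schmidt operators, the vectors $V(h)\Omega$ are the projectors on coherent states. Their span is dense, since an operator with zero expectation in all coherent states is zero. So $V(h)\Omega\mapsto e^{iY(h)}$ identifies $\mathcal F\otimes\overline{\mathcal F}$ with $L^2(\mu)$.

Define $\nu_\rho(A)=\Tr[(\rho\otimes\bar\rho)1_A]$. This measure vanishes on $\mu$-null sets, and
\[
\|\nu_{\rho'}-\nu_\rho\|\le\|\rho'\otimes\bar\rho'-\rho\otimes\bar\rho\|_1\le2\|\rho'-\rho\|_1 .
\]
Its characteristic functional is $|\Tr\rho W(h)|^2$. By (\ref{cov}), the measure belonging to $\rho'=e^{-iT(v)}\rho e^{iT(v)}$ is therefore $(\exp v)^*\nu_\rho$.
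\end{proof}

Write $g_j\to g$ for uniform convergence, with two derivatives, on compact subsets of $\R$.

\begin{proposition}\label{nomean}
No sequence of probability measures $\nu_j$, each absolutely continuous with respect to $\mu$, has the following property.
\begin{itemize}
\item[$(*)$] For every real $w\in C_c^\infty(\R)$ there are diffeomorphisms $g_j\to\exp w$ with $\|g_j^*\nu_j-\nu_j\|\to0$.
\end{itemize}
\end{proposition}

We prove this in Section \ref{last}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem is false. Then there are theories, profiles and normalized physical states $\psi_j$ with $N_j\ge2$ and $Q_j/N_j^2\to0$. Lemma \ref{hardy} gives $Q_j\ge1/8$, so $N_j\to\infty$. Put $\Lambda_j=(N_j^2Q_j)^{1/4}$. Then
\begin{equation}
\Lambda_j\to\infty,\qquad N_j/\Lambda_j\to\infty,\qquad Q_j/\Lambda_j^2\to0 .
\label{scales}
\end{equation}
Before level matching, the Hilbert space is a product $\mathcal F\otimes\mathcal H'$. Let $\rho_j$ be the reduced state of $\psi_j$ on $\mathcal F$. Let $\nu_j$ be the measure $\nu_{\rho_j}$ written in the coordinate $x=2\Lambda_j\tan(\theta/2)$. The measure $\mu$ has the same form in all these coordinates. We verify $(*)$, dropping the index $j$ where convenient.

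Given $w$, let $v$ have coefficients $v_n=\hat w(n/\Lambda)/(2\pi\Lambda^2)$ for $|n|\le N$, and zero otherwise. Without the cutoff, Poisson summation would give $\Lambda v(u/\Lambda)=\sum_mw(u+2\pi\Lambda m)$. The omitted tail tends to zero with all derivatives, because $\hat w$ decreases rapidly and $N/\Lambda\to\infty$. In the coordinate $x$ the vector field $v$ has the component
\[
\Big(1+\frac{x^2}{4\Lambda^2}\Big)\,\Lambda\,v\Big(2\arctan\frac{x}{2\Lambda}\Big).
\]
This tends to $w(x)$ with all derivatives on compact sets. Hence $g_j=\exp v\to\exp w$.

Now consider the Hermitian operator
\[
G=v_0(H-\tilde H)+\sum_{0<|n|\le N}\frac{v_n}{f_n}K_n=T(v)\otimes1+1\otimes B .
\]
Here $B$ is a constant plus a finite combination of Virasoro generators on $\mathcal H'$. The reduced state of $e^{-iG}\psi$ is thus $e^{-iT(v)}\rho e^{iT(v)}$. Its trace-norm distance from $\rho$ is at most $2\|e^{-iG}\psi-\psi\|\le2\|G\psi\|$.

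The operator $H-\tilde H$ annihilates $\psi$ and has eigenvalue $-n$ on $K_n\psi$. The vectors $K_n\psi$ are therefore orthogonal, and (\ref{window}) and (\ref{scales}) give
\[
\|G\psi\|^2\le4Q\max_n|nv_n|^2\le\frac{Q}{\pi^2\Lambda^2}\sup_k|k\hat w(k)|^2\longrightarrow0 .
\]
By Lemma \ref{double}, $\|g_j^*\nu_j-\nu_j\|\to0$. This contradicts Proposition \ref{nomean}.
\end{proof}

\subsection{Why almost invariance is impossible}\label{last}

The idea behind Steps 3 and 5 below comes from OpenAI's proof that Thompson's group $F$ is nonamenable \cite{OpenAI}; see also the exposition \cite{KL}. There, finite partitions of an interval are coloured recursively by vectors in a Hilbert ball, and invariance forces the colours of separated subintervals to be equally correlated. Our setting needs two additions. A quantum field has structure at all scales, so the recursion needs a stopping rule: we stop where the field resembles the vacuum. Also, finitely many harmonics produce a prescribed diffeomorphism only approximately, so the colours must be stable under small distortions.

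We use two published theorems.
\begin{itemize}
\item Benyamini and Sternfeld \cite{BS}: the closed unit ball of real $\ell^2$ has a self-map $\Phi$, with constants $\Gamma\ge1$ and $\delta>0$, such that $|\Phi(u)-\Phi(u')|\le\Gamma|u-u'|$ and $|\Phi(u)-u|\ge\delta$ for all $u,u'$.

\item Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}, with all exponents equal to $2$: suppose centred, jointly Gaussian vectors $Y_0,\dots,Y_m$ have a covariance matrix at most twice its block-diagonal part. Then $\E\prod F_i(Y_i)\le\prod(\E F_i(Y_i)^2)^{1/2}$ for measurable $F_i\ge0$.
\end{itemize}
If test functions $h_i$ have disjoint supports, at most two of the differences $h_i(x)-h_i(y)$ are nonzero at any $(x,y)$. So (\ref{norm}) gives $\|\sum h_i\|^2\le2\sum\|h_i\|^2$. Consequently, for bounded $F_i\ge0$ that depend on $Y$ in pairwise disjoint open intervals,
\begin{equation}
\E_\mu\prod_iF_i\le\prod_i(\E_\mu F_i^2)^{1/2}.
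\label{holder}
\end{equation}
The passage from finitely many to countably many variables $Y(h)$ is by martingale convergence.

\begin{proof}[Proof of Proposition \ref{nomean}]
Assume $(*)$, and write $\E_j$ for expectation under $\nu_j$.

\medskip\noindent\emph{Step 1: notation and constants.}
Let $I=[-1,1]$ and $d(g)=\max_{k=0,1,2}\sup_I|(g-\mathrm{id})^{(k)}|$, with $d(g)=\infty$ if $\infty\in g(I)$. Call a measurable function $F$, with values in $\R$ or $\ell^2$, \emph{$D$-regular} if
\[
|F(Y)|\le1,\qquad|F(g^*Y)-F(Y)|\le D\,d(g)\qquad\text{for all }Y,g .
\]
When $D\ge32$, the second condition needs checking only for $d(g)\le1/16$.

Let $\mathcal G$ be the group generated by the flows $\exp w$, $w\in C_c^\infty(\R)$. By composition, $(*)$ supplies a sequence $g_j\to g$ for every $g\in\mathcal G$. Suppose that $s,s'$ fix $\infty$ and that $gs=s'$ on $I$. For any $D$-regular functions $F_j$ with a common $D$,
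\begin{equation}
\sup_Y|F_j(s^*g_j^*Y)-F_j(s'^*Y)|\le D\,d(s'^{-1}g_js)\longrightarrow0 .
\label{transfer}
\end{equation}

By an affine map we mean $s(u)=x+yu$ with $y>0$. Put $s_\pm(u)=u\pm2$. If $s,s'$ are affine and $s(I)$ lies strictly to the left of $s'(I)$, then
\begin{equation}
gs=s_-\ \text{ and }\ gs'=s_+\ \text{ on }I,\qquad\text{for some }g\in\mathcal G .
\label{pairs}
\end{equation}
Indeed, either interval can be translated or dilated by a field that is affine on the region swept out and zero near the other interval. Finitely many such moves suffice. In the same way, any single affine map is undone on $I$ by an element of $\mathcal G$.

Choose an integer $S\ge1$ and a number $0<\lambda\le1/(4\Gamma)$ with
\begin{equation}
\frac1{S+1}+\Gamma\sqrt{128\lambda}<\delta .
\label{choice}
\end{equation}
Let $\omega$ be a probability measure on affine maps with a smooth density, compactly supported in $-\frac34<x<-\frac14$, $0<y<\lambda$, whose $x$-marginal has density at most $4$. Every $s$ in its support has $s(I)\subset[-1,0]$. For each such $s$,
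\begin{equation}
\omega\{s':s'(I)\cap s(I)\ne\emptyset\}\le16\lambda .
\label{overlap}
\end{equation}

\medskip\noindent\emph{Step 2: the stopping rule.}
For $0\le t\le1$ let $J_t=(\frac14+\frac t8,\frac34-\frac t8)$. We construct $b\in\mathcal G$ and a function $0\le\chi\le1$ which depends only on $Y$ in $J_0$, is $D_0$-regular for some $D_0$, and satisfies
\begin{equation}
\E_\mu(1-\chi)^2\le\frac1{4\Gamma^2},\qquad\quad
\sum_{i=0}^S\chi\big((b^i)^*Y\big)\le1\quad\text{for all }Y .
\label{chi}
\end{equation}

Take $w\in C_c^\infty(\R)$ negative on $(\frac25,\frac12)$, positive on $(\frac12,\frac35)$ and zero elsewhere. Take $h_0\in C_c^\infty(\frac25,\frac35)$ with $h_0(\frac12)\ne0$ and $\sup|h_0''|=1$. Put $b=\exp(\tau w)$ and $h_i=h_0\circ b^{-i}$. As $\tau\to\infty$, each $h_i$ with $i\ge1$ tends pointwise to a nonzero multiple of the indicator of $(\frac25,\frac35)$. The integral (\ref{norm}) diverges for that limit, so $\|h_i\|\to\infty$ by Fatou's lemma.

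Let $|Y|_t=\sup\{|Y(h)|:h\in C_c^\infty(J_t),\ \sup|h''|\le1\}$. For $r>0$ define
\begin{align*}
A_t&=\big\{Y:\ |Y|_t\le(1+t)r,\ \ |Y(h_i)|\ge(4-t)r\ \text{ for }1\le i\le S\big\},\\
\chi(Y)&=\int_0^11_{A_t}(Y)\,dt .
\end{align*}
The sets $A_t$ increase with $t$. Since $Y\in H^{-2}$, the number $|Y|_0$ is $\mu$-almost surely finite. Each $Y(h_i)$ is Gaussian with variance $\|h_i\|^2$. Choosing first $r$ and then $\tau$ large, we get $\mu(A_0)\ge1-1/(4\Gamma^2)$. As $\chi=1$ on $A_0$, the first part of (\ref{chi}) follows.

For the second part, suppose that $(b^i)^*Y$ and $(b^k)^*Y$ both lie in $A_1$, with $0\le i<k\le S$. The number $((b^k)^*Y)(h_0)=((b^i)^*Y)(h_{k-i})$ would then have modulus at most $2r$ and at least $3r$. So at most one term of the sum is nonzero.

It remains to check regularity. Let $d=d(g)\le1/16$. By the chain rule there is a constant $C_1$, independent of $g$, such that
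\[
\sup|(h\circ g^{\pm1})''|\le(1+C_1d)\sup|h''|,\qquad
\sup|(h_i\circ g^{\pm1}-h_i)''|\le C_1d
\]
for $h\in C_c^\infty(J_0)$ and $1\le i\le S$. Put $C_2=\max(8,2C_1)$, and suppose $t'=t+C_2d\le1$. Then $g^{\pm1}(J_{t'})\subset J_t$. For $Y\in A_t$ and $Y'=(g^{\pm1})^*Y$ we obtain
\[
|Y'|_{t'}\le(1+C_1d)(1+t)r\le(1+t')r,\qquad
|Y'(h_i)|\ge(4-t)r-2rC_1d\ge(4-t')r .
\]
Thus $Y'\in A_{t'}$. Applying this to both $g$ and $g^{-1}$ gives $|\chi(g^*Y)-\chi(Y)|\le C_2d$. We may take $D_0=\max(32,C_2)$.

\medskip\noindent\emph{Step 3: the colours are uniformly regular.}
Define functions with values in the unit ball of $\ell^2$ by $\varphi_0=0$ and
\begin{equation}
\bar\varphi_m(Y)=\int\varphi_m(s^*Y)\,\omega(ds),\qquad
\varphi_{m+1}(Y)=(1-\chi(Y))\,\Phi(\bar\varphi_m(Y)) .
\label{rec}
\end{equation}
We claim that all $\varphi_m$ are $D$-regular for one $D$. Assume this for $\varphi_m$, and let $d=d(g)\le1/16$. For $s(u)=x+yu$ in the support of $\omega$, put
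\[
\hat s(u)=g(x)+g'(x)yu,\qquad g_s=\hat s^{-1}gs .
\]
Then $g_s(0)=0$ and $g_s'(0)=1$. On $I$ we have $|g_s''(u)|=y|g''(x+yu)|/g'(x)\le2\lambda d$. Hence $d(g_s)\le2\lambda d$. Since $s^*g^*Y=g_s^*\hat s^*Y$,
\[
\Big|\bar\varphi_m(g^*Y)-\int\varphi_m(\hat s^*Y)\,\omega(ds)\Big|\le2\lambda Dd .
\]
The map $s\mapsto\hat s$ is $(x,y)\mapsto(g(x),g'(x)y)$. It is within $O(d)$ of the identity in $C^1$ on $I\times(0,1)$. Because $\omega$ has a smooth, compactly supported density, its image under this map differs from $\omega$ in norm by at most $C_3d$, where $C_3$ depends only on $\omega$. Therefore
\[
|\varphi_{m+1}(g^*Y)-\varphi_{m+1}(Y)|\le(D_0+\Gamma C_3+2\Gamma\lambda D)\,d .
\]
As $2\Gamma\lambda\le\frac12$, the induction closes with $D=2(D_0+\Gamma C_3)$.

\medskip\noindent\emph{Step 4: the recursion settles down.}
We have $|\varphi_1-\varphi_0|\le1-\chi$. Iterating (\ref{rec}) gives
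\[
|\varphi_{m+1}(Y)-\varphi_m(Y)|\le\Gamma^m\!\int\prod_{i=0}^m\Big[1-\chi\big((s_1\cdots s_i)^*Y\big)\Big]\,\omega(ds_1)\cdots\omega(ds_m).
\]
The $i$th factor depends on $Y$ in the interval $s_1\cdots s_i(J_0)$. These intervals are pairwise disjoint, because $J_0\subset(0,1)$ while each $s_k$ maps $I$ into $[-1,0]$. By (\ref{holder}), (\ref{chi}) and the affine invariance of $\mu$,
\[
\E_\mu|\bar\varphi_{m+1}-\bar\varphi_m|\le\E_\mu|\varphi_{m+1}-\varphi_m|\le\Gamma^m(2\Gamma)^{-m-1}\le2^{-m-1}.
\]
The functions $|\bar\varphi_{m+1}-\bar\varphi_m|$ are bounded by $2$, and $\nu_j$ is absolutely continuous with respect to $\mu$. So we can choose $m_j$ with
\begin{equation}
\E_j|\bar\varphi_{m_j+1}-\bar\varphi_{m_j}|\le1/j .
\label{depth}
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Take $m=m_j$. Since $\delta\le|\Phi(\bar\varphi_m)-\bar\varphi_m|$, equation (\ref{rec}) gives, for every $Y$,
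\begin{align}
\delta\le{}&|\bar\varphi_{m+1}(Y)-\bar\varphi_m(Y)|+\int\chi(s^*Y)\,\omega(ds)\nonumber\\
&+\Gamma\int|\bar\varphi_m(s^*Y)-\bar\varphi_m(Y)|\,\omega(ds).
\label{three}
\end{align}
We apply $\E_j$ and let $j\to\infty$. The first term tends to zero by (\ref{depth}).

Consider the second term. For each affine $s$ and each $i$, some $g\in\mathcal G$ has $gs=b^i$ on $I$. By $(*)$ and (\ref{transfer}), $\E_j\chi(s^*Y)-\E_j\chi((b^i)^*Y)\to0$. Average over $0\le i\le S$ and use (\ref{chi}) and dominated convergence. The upper limit of the second term is then at most $1/(S+1)$.

For the third term, put
\[
C_j(s,s')=\E_j\langle\varphi_{m_j}(s^*Y),\varphi_{m_j}(s'^*Y)\rangle,\qquad c_j=C_j(s_-,s_+).
\]
The function $C_j$ is symmetric, and $|C_j|\le1$. By Step 3, $(*)$, (\ref{transfer}) and (\ref{pairs}), we have $C_j(s,s')-c_j\to0$ whenever $s(I)$ and $s'(I)$ are disjoint. Expanding the square,
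\begin{align*}
&\E_j\int|\bar\varphi_m(s^*Y)-\bar\varphi_m(Y)|^2\,\omega(ds)\\
&\quad=\iiint\big[C_j(ss',ss'')-2C_j(ss',s'')+C_j(s',s'')\big]\,\omega(ds)\,\omega(ds')\,\omega(ds'').
\end{align*}
The integrand is unchanged if $C_j$ is replaced by $C_j-c_j$, which is bounded by $2$. By (\ref{overlap}) and the inclusion $ss'(I)\subset s(I)$, the two intervals in each term are disjoint outside a set of measure at most $16\lambda$. By dominated convergence the upper limit of the integral is at most $(1+2+1)\cdot2\cdot16\lambda=128\lambda$.

With the Cauchy--Schwarz inequality, (\ref{three}) now yields $\delta\le1/(S+1)+\Gamma\sqrt{128\lambda}$. This contradicts (\ref{choice}).
\end{proof}

\section{Final remarks: a universal constant and the scope of the bound}

We have shown that the limit on the contraction of a free closed string is a gap in the spectrum of its longitudinal size. It therefore holds whatever state is prepared. We close with four remarks.

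\begin{enumerate}
\item Lorentz symmetry is not deformed. A boost of the whole experiment along $z$ multiplies $\Delta t$ and divides $\Delta z$ by the same factor. It leaves (\ref{bound}) and the condition $N\ge2$ unchanged, so observers related by such boosts find the same $l_*$.

\item The constant $\kappa$ does not depend on the compactification or on the shape of the pulse. The proof uses only unitarity, level matching, the central charges and one free transverse coordinate. Newton's constant does not enter, and no black hole has to form.

\item We have not determined the best constant. For the heterotic string it lies between $1/4$ and $2/\sqrt3$, the upper bound coming from (\ref{sharp}). For the bosonic and type II strings we know only that it is positive and at most $4/3$ and $2\sqrt2/3$ respectively. It may be much smaller than these values, so we do not claim the identification $l_*=\sqrt{\alpha'}$ made in \cite{AS}.

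\item The theorem concerns the light-cone observable (\ref{size}) of a single free closed string, with the apparatus idealized as an exposure profile. How much of this size an interacting probe detects is a separate question \cite{Lowe,DS1,DS2}. We have not treated open strings, or the collapse of colliding particles discussed in \cite{AS}. Yoneya's relation for the interacting theory remains a conjecture.
\end{enumerate}

\end{document}
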